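# Fading helps the wideband relay channel: new capacity results and the exact cost of the virtual-MIMO gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawaz and Médard gave an achievable rate for the non-coherent wideband fading relay channel and showed that it is the capacity when the source–relay link is strong enough. They asked whether the cut-set bound can be reached otherwise. We show that their rate is strictly suboptimal in every other nondegenerate case. For Rayleigh fading we determine the capacity in a strictly larger region. In the new part of that region, it strictly exceeds the capacity of the unfaded Gaussian channel with the same mean gains. We also prove a converse that improves on the cut-set bound at infinite bandwidth, and we find the exact asymptotic gap to the two-antenna capacity as the relay power grows.

## 1. Model and previous results

Logarithms are natural, and $Q$ denotes the law $\mathcal{CN}(0,I)$ in the appropriate dimension.

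Time is divided into slots (coherence intervals). In each slot a transmitter may use any finite number of frequency *cells*. Each cell carries a vector in $\mathbb C^\ell$, where $\ell\ge1$ is fixed. When the source sends $X_i$ in cell $i$, the destination and the relay receive
$$Y_i=H_iX_i+N_i,\qquad Z_i=G_iX_i+N_i'.$$
The relay transmits causally in a separate band, in which the destination receives $J_j=F_jX'_j+N''_j$. The noises are independent with law $Q$.

No terminal knows the scalar gains. They are independent across the three links and i.i.d. across slots. Within a slot, the gains of one link have a common marginal law and may be arbitrarily dependent. Write
$$A=|G_i|^2,\quad B=|H_i|^2,\qquad \mathbb EA=a^2>0,\quad \mathbb EB=1,\quad \mathbb E|F_j|^2=b^2>0 .$$
The fading is *Rayleigh* if every gain is circular Gaussian. It is *i.i.d. Rayleigh* if the gains are also independent across cells.

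A code over $n$ slots has source energy $\mathbb E\|X\|^2\le\mathcal E=nP$ and relay energy at most $\gamma\mathcal E$. Its rate is $\mathcal E^{-1}\ln(\text{number of messages})$, so rates are in units of the quantity $P_S/N_0$ of [1]. Put $r=\gamma b^2$, and let $C(r)$ be the capacity as $\gamma$ varies.

**Previous results.** Fawaz and Médard [1] proved, for underspread Rayleigh fading, that
$$R_{\rm FM}(r):=\min\{\max(1,a^2),\,1+r\}\ \le\ C(r)\ \le\ \min\{1+a^2,\,1+r\}. \tag{1}$$
The right side is the cut-set bound. The two sides agree exactly when $r\le(a^2-1)^+$.

The rate $R_{\rm FM}$ is known to be optimal under extra restrictions: when the broadcast channel is physically degraded [2], and, under phase fading, when the relay signal must be a function of the message [3]. Médard and Du [4] argued that only decoding helps at low cooperation rates. To my knowledge, (1) is the best explicit pair of bounds for the present channel.

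More is known without fading (AWGN). Bursty compress-forward and linear relaying can beat decode-forward [5, 6]. The cut-set bound was strengthened in [7, 8, 9]. The wideband limit of the bound of El Gamal, Gohari and Nair [9] is
$$C_{\rm AWGN}(r)\le 1+\frac{a^2r}{1+r}\qquad\text{for } r>(a^2-1)^+ , \tag{2}$$
which we recover below as a special case. A general relay capacity formula proposed in 2026 [10] was disproved in [11].

## 2. New results

For $\tau\ge0$ define
$$\pi_\tau=\mathbb P(A>\tau)\,\mathbb E(\tau-B)^+,\qquad d_\tau=\mathbb E(A-\tau)^+-\mathbb E(B-\tau)^+ .$$

**Theorem 1 (achievability).** For all fading laws and all $\tau\ge0$,
$$C(\pi_\tau+d_\tau^+)\ \ge\ 1+\pi_\tau+d_\tau .$$
If $d_\tau\ge0$, then $C(r)=1+r$ for all $0\le r\le\pi_\tau+d_\tau$.

The case $\tau=0$, combined with direct transmission, gives $R_{\rm FM}$.

**Theorem 2 (converse).** For all fading laws and all $\lambda\in(0,1)$,
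$$C(r)\le\lambda r+\mathbb E\,\psi_\lambda(A),\qquad \psi_\lambda(u)=1+\big((\sqrt u-\sqrt\lambda)^+\big)^2-\big((\sqrt{\lambda u}-1)^+\big)^2 .$$
Moreover:

- **(a)** $C(r)<1+a^2$ for every $r$.
- **(b)** $C(r)<1+r$ for every $r>\mathbb E(A-1)^+$.
- **(c)** If $a<1$ and the processes $G/a$ and $H$ have the same law, then $C(r)<1+r$ for every $r>0$.

**Theorem 3 (cost of the virtual-MIMO gain).** For all fading laws, $C(r)\to1+a^2$ as $r\to\infty$. For i.i.d. Rayleigh fading, with any fixed $a$ and $\ell$,
$$1+a^2-C(r)=\big(2\max(1,a^2)+o(1)\big)\,\frac{(\ln\ln r)^2}{\ln r}.$$

Equivalently, coming within $\delta$ of the two-antenna capacity requires
$$\ln r\sim 2\max(1,a^2)\,\delta^{-1}\ln^2(1/\delta).$$
A similarly slow convergence, in bandwidth, is known for the point-to-point non-coherent channel [14]. Here the bandwidth is unlimited, and the loss is caused by the relay link.

**Corollary 4.**

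1. For all fading laws, $C(r)>R_{\rm FM}(r)$ whenever $r>(a^2-1)^+$.
2. For Rayleigh fading with $a\ge1$, we have $C(r)=1+r$ for all $r\le r_0(a)$, where
$$r_0(a)=\sup_{\tau\ge0}\Big[e^{-\tau/a^2}\big(a^2+\tau-1+e^{-\tau}\big)-e^{-\tau}\Big]\ >\ a^2-1 .$$
For $a^2-1<r\le r_0(a)$, we have $C(r)>C_{\rm AWGN}(r)$.
3. If $B\equiv1$, the cut-set bound is attained if and only if $r\le\mathbb E(A-1)^+$.
4. The supremum of $C(r)$ over all fading laws with given mean gains equals the cut-set bound.

For Rayleigh fading the thresholds are as follows.

| $a^2$ | Capacity known from [1] | Capacity found here | Cut-set bound unattainable |
|---|---|---|---|
| 1 | $r=0$ | $r\le0.161$ (take $\tau=1.6$) | $r\ge0.368$ |
| 1.5 | $r\le0.5$ | $r\le0.598$ (take $\tau=1.3$) | $r\ge0.771$ |
| 2 | $r\le1$ | $r\le1.071$ (take $\tau=1.2$) | $r\ge1.214$ |

For example, at $a=1$ and $r=0.16$ the capacity is exactly $1.16$, while $R_{\rm FM}=1$ and $C_{\rm AWGN}<1.138$. So the familiar equality of fading and AWGN capacities at infinite bandwidth fails for the relay channel.

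**Relation to the waveform model of [1].** Our schemes send one FSK tone per active coherence interval and use only the correlator outputs. In [1] these outputs have the form above, with energies scaled by $1-2T_d/T_c$, where $T_d$ is the delay spread and $T_c$ the coherence time. All our achievable rates therefore hold in that model with the same factor as in [1]. In particular, Corollary 4(2) gives its capacity in the same underspread limit. Our new converses are proved for the discrete model of Section 1.

## 3. Preliminaries

If $N\sim Q$ is independent of $(T,S)$, then
$$I(T,S;\,S+N)\le \mathbb E\,D\big(\mathcal{CN}(S,I)\,\|\,Q\big)=\mathbb E\|S\|^2. \tag{3}$$

In any code, $X$ takes finitely many values. Also, $J$ is a function of $(Z,\Xi)$, where $\Xi=(F,N'')$ is independent of everything in the source band. By (3) and Fano's inequality,
$$I(Z;J)\le r\mathcal E,\qquad C(r)\le\sup_{\rm codes}\ \mathcal E^{-1}I(X;Y,J). \tag{4}$$
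The cut-set bound follows, since $I(X;Y,J)$ is at most both $I(X;Y,Z)$ and $I(X;Y)+I(Z;J)$.

The function $C$ is nondecreasing, and it is concave by time sharing. We see below that $C(0)=1$. Hence $1\le C(r)\le1+r$, and $C$ is continuous on $[0,\infty)$.

## 4. Achievability

A *pulse* of energy $w>1$ puts $\sqrt w$ in the first coordinate of one cell of a slot, and zero elsewhere. This is the peaky FSK of [1, 15]. In this section the receivers keep only the first coordinate of each cell. Only one cell per slot is active, so only the marginal fading laws matter.

**Lemma 5.** Let $V$ be uniform on $\{1,\dots,M\}$, and let $q_1,\dots,q_M\ge1$ be functions of an observation $O$. Suppose that $\mathbb E[q_k\mid V=v,\,q_v]\le K$ for all $k\ne v$. Then
$$I(V;O)\ge\mathbb E\min\{\ln M,\ \ln q_V-\ln K\}-\ln2 .$$

*Proof.* Nonnegativity of divergence, followed by Jensen's inequality, gives
$$I(V;O)\ge\mathbb E\ln\frac{Mq_V}{\sum_kq_k}\ge-\mathbb E\ln\Big(\frac1M+\frac K{q_V}\Big).$$
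Now bound the sum by twice its larger term. ∎

Suppose that $V$ selects one of $M$ cells for a pulse, and that $w\to\infty$ with $(\ln M)/w\to\tau\in(0,\infty]$. Then
$$I(V;Y)/w\to\mathbb E\min(B,\tau),\qquad I(V;Z)/w\to\mathbb E\min(A,\tau). \tag{5}$$
For the upper bound, note that $H_V$ is independent of $V$. So (3) gives
$$I(V;Y)\le I(V;Y\mid H_V)\le\mathbb E\min(\ln M,wB).$$
For the lower bound, apply Lemma 5 with $q_k=\exp((1-1/w)|Y_k|^2)$ and $K=w$. Then use Fatou's lemma and the fact that $|Y_V|^2/w\to B$ in distribution. The proof for $Z$ is the same.

Taking $\tau=\infty$ shows that $C(0)=1$. Applied to the relay band, it shows that the relay can convey any rate below $r$ reliably.

The next lemma is a special case of the mixed strategy of Cover and El Gamal [12, Theorem 7]. Its hashing step is in the spirit of [13].

**Lemma 6.** Let independent uniform labels $(U,V)$ select the cell of a pulse of energy $w\ge P$. Let $\hat Z$ be a discrete function of $(U,Z)$ with finite entropy. If
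$$rw>\big(I(U;Z)-I(U;Y)\big)^++H(\hat Z\mid U,Y),$$
then $\ wC(r)\ge I(U;Z)+I(V;Y,\hat Z\mid U)$.

*Proof.* Send pulses in a fraction $P/w$ of the slots, in blocks of $k$ pulses. Draw independent i.i.d. codebooks $U^k(m_1)$ and $V^k(m_2)$. Their rates per pulse are $(I(U;Z)-\epsilon)^+$ and $(I(V;Y,\hat Z\mid U)-\epsilon)^+$. Averaged over the codebooks, the true tuples $(U,V,Y,Z,\hat Z)$ are i.i.d. across pulses.

The relay decodes $m_1$ and computes $\hat Z^k$. During the next block it sends two random bin indices:

- one of $m_1$, at rate $(I(U;Z)-I(U;Y))^++\epsilon$;
- one of $\hat Z^k$, at rate $H(\hat Z\mid U,Y)+\epsilon$.

For small $\epsilon$ the relay link carries both.

The destination first decodes $m_1$ within its bin, whose rate is below $I(U;Y)$. It then recovers $\hat Z^k$ by Slepian–Wolf decoding with side information $(U^k,Y^k)$. Finally it decodes $m_2$ from $(U^k,Y^k,\hat Z^k)$. Each step has vanishing error probability as $k\to\infty$. The delay of one block is negligible over many blocks. ∎

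### Proof of Theorem 1

The label $U$ selects a sub-band, and $V$ selects a tone within it. The relay decodes the whole sequence of sub-bands. It also detects the individual tones that happen to reach it strongly.

First let $\tau>0$ with $\mathbb P(A=\tau)=0$. Let $U$ take $\lceil e^{w^2}\rceil$ values, and let $V$ be uniform on $\{1,\dots,\lceil e^{\tau w}\rceil\}$. Since $I(U;Z)=I(U,V;Z)-I(V;Z\mid U)$, and likewise for $Y$, (5) gives
$$\frac{I(U;Z)}w\to\mathbb E(A-\tau)^+,\qquad \frac{I(U;Y)}w\to\mathbb E(B-\tau)^+,$$
$$\frac{I(V;Y\mid U)}w\to\mathbb E\min(B,\tau),\qquad \frac{H(V\mid U,Y)}w\to\mathbb E(\tau-B)^+ .$$

Set $\hat Z=v$ if $v$ is the only index with $|Z_{(U,v)}|^2>\tau w+\sqrt w$. Otherwise set $\hat Z=0$. Compare this with
$$\hat V=V\,\mathbf 1\{|G_{(U,V)}|^2>\tau\}.$$
The probability that some inactive cell of the sub-band crosses the threshold is at most $e^{-\sqrt w}$. Also, $|Z_{(U,V)}|^2/w-|G_{(U,V)}|^2\to0$ in probability. Hence $\mathbb P(\hat Z\ne\hat V)\to0$. By Fano's inequality, $H(\hat Z\mid\hat V)$ and $H(\hat V\mid\hat Z)$ are both $o(w)$.

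The indicator in $\hat V$ is independent of $(U,V,Y)$. Therefore both $H(\hat V\mid U,Y)$ and $I(V;\hat V\mid U,Y)$ equal $\mathbb P(A>\tau)H(V\mid U,Y)+O(1)$. It follows that
$$H(\hat Z\mid U,Y)/w\to\pi_\tau,\qquad I(V;\hat Z\mid U,Y)/w\to\pi_\tau .$$

For every $r>\pi_\tau+d_\tau^+$, Lemma 6 now gives
$$C(r)\ge\mathbb E(A-\tau)^++\mathbb E\min(B,\tau)+\pi_\tau=1+d_\tau+\pi_\tau .$$
Continuity of $C$ extends this to $r=\pi_\tau+d_\tau^+$. The remaining values of $\tau$ follow because $\pi_\tau$ and $d_\tau$ are right-continuous. The last assertion follows from concavity, $C(0)=1$ and the cut-set bound. ∎

### Achievability in Theorem 3

Put $\mu=\max(1,a^2)$. Take $U$ constant, let $V$ take $M=\lfloor r\rfloor$ values, and set $\hat Z=(\lfloor|Z_k|^2\rfloor)_{k\le M}$.

A nonnegative integer variable of mean $m$ has entropy at most $1+\ln(1+m)$. Hence
$$H(\hat Z)\le M\big(1+\ln(2+a^2w)\big)<rw$$
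once $w$ exceeds a constant, so Lemma 6 applies.

Use Lemma 5 with $q_k=\exp\big((1-1/w)(|Y_k|^2+\hat Z_k)\big)$ and $K=w^2$. The variable $S=|Y_V|^2+\hat Z_V$ has mean at least $(1+a^2)w$. Since $\min(x,y)=y-(y-x)^+$, we obtain
$$1+a^2-C(r)\le\frac{2\ln w+1+a^2+\ln2+\mathbb E(S-\ln M)^+}{w}. \tag{6}$$
Letting $r\to\infty$ and then $w\to\infty$ proves that $C(r)\to1+a^2$ for all fading laws.

Under Rayleigh fading, $S$ is stochastically dominated by $(1+\mu w)\Gamma$, where $\Gamma$ is a sum of two independent unit exponentials. We have $\mathbb E(\Gamma-u)^+=(2+u)e^{-u}$. Choose $w$ so that $1+\mu w=\ln M/\ln\ln M$. Then $\mathbb E(S-\ln M)^+=O(1)$, and (6) gives
$$1+a^2-C(r)\le(2\mu+o(1))\frac{(\ln\ln r)^2}{\ln r}. \tag{7}$$

## 5. Proof of Theorem 2 and Corollary 4

We use two published facts.

- **Talagrand's inequality** [16]. Any law $\nu$ on $\mathbb C^m$ has a coupling with $Q$ whose mean squared distance is at most $D(\nu\|Q)$. The coupling can be chosen measurably in $\nu$ [17, Corollary 5.22].
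- **Concavity** [18]. For a fixed finitely supported $X$ and independent $N\sim Q$, the map $s\mapsto I(X;\operatorname{diag}(\sqrt s)X+N)$ is concave on $[0,\infty)^m$.

The coupling in the next lemma follows Bai, Wu and Özgür [8]. We let the correlation vary between coordinates and obtain a bound that does not involve the dimension.

**Lemma 7.** Let $Y=hX+N$ and $Z=gX+N'$, where $h$ and $g$ are fixed nonnegative diagonal matrices. Let $J$ be a function of $Z$ and independent randomness. For $\lambda\in(0,1)$ and any numbers $c_k\in[0,\sqrt\lambda]$,
$$I(X;Y,J)\le\sum_k\Big(g_k^2+\frac{(h_k-c_kg_k)^2}{1-c_k^2}\Big)\mathbb E|X_k|^2+\frac\lambda{1-\lambda}\,I(Z;J\mid X).$$

*Proof.* We have $I(Z;J\mid X)=\mathbb E\,D(P_{N'\mid X,J}\|Q)$. Apply Talagrand's inequality conditionally on $(X,J)$. This yields $N_1\sim Q$, independent of $(X,J)$, with
$$\mathbb E\|N_1-N'\|^2\le I(Z;J\mid X).$$

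Let $N_2\sim Q$ be independent of everything else. Put $c=\operatorname{diag}(c_k)$, $s=(I-c^2)^{1/2}$ and $\tilde Y=hX+cN_1+sN_2$. Then $(X,\tilde Y,J)$ has the same law as $(X,Y,J)$. Moreover,
$$s^{-1}(\tilde Y-cZ)=S+N_2,\qquad S=s^{-1}\big((h-cg)X+c(N_1-N')\big).$$
By (3),
$$I(X;\tilde Y,J)\le I(X;Z,J)+I(X;S+N_2\mid Z,J)\le\mathbb E\|gX\|^2+\mathbb E\|S\|^2 .$$
Since $\mathbb E[N_1-N'\mid X]=0$, the cross term in $\mathbb E\|S\|^2$ vanishes. The claim follows because $c_k^2/(1-c_k^2)\le\lambda/(1-\lambda)$. ∎

**The main bound.** For a given code, put $I_0=I(X;J\mid G)$ and $\Delta=I(Z;J\mid X,G)$. By (4),
$$I_0+\Delta=I(X,Z;J\mid G)\le I(Z;J)\le r\mathcal E. \tag{8}$$
Since $(H,N)$ is independent of $(X,G,J)$,
$$I(X;Y,J)\le I(X;Y,J\mid G,H)\le I(X;Y\mid H)+I_0\le(1+r)\mathcal E-\Delta. \tag{9}$$

For a second bound, apply concavity and Jensen's inequality to the gains $|H_i|^2$, conditionally on $(J,G)$. This gives
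$$I(X;Y,J\mid G,H)\le I(X;X+N,J\mid G).$$
Condition on $G$ and rotate away its phases. Apply Lemma 7 with $h=I$, using $c=\min(\sqrt\lambda,|G_i|,1/|G_i|)$ in cell $i$. Averaging over $G$ gives
$$I(X;Y,J)\le\mathcal E\;\mathbb E[A+k_\lambda(A)]+\frac\lambda{1-\lambda}\Delta, \tag{10}$$
where
$$k_\lambda(u)=\begin{cases}1-u,&u\le\lambda,\\ (1-\sqrt{\lambda u})^2/(1-\lambda),&\lambda\le u\le1/\lambda,\\ 0,&u\ge1/\lambda.\end{cases}$$

Add $\lambda$ times (9) to $1-\lambda$ times (10). The term $\Delta$ cancels. In each of the three ranges,
$$\lambda+(1-\lambda)\big(u+k_\lambda(u)\big)=\psi_\lambda(u).$$
This proves the main bound.

**Part (a).** Since $\psi_\lambda(u)\le1+(\sqrt u-\sqrt\lambda)^2$,
$$C(r)\le1+a^2-2\sqrt\lambda\,\mathbb E\sqrt A+\lambda(1+r).$$
This is below $1+a^2$ for small $\lambda$. For $A\equiv a^2$, the choice $\sqrt\lambda=a/(1+r)$ gives (2).

**Part (b).** We have $0\le k_\lambda\le1$, and $k_\lambda(u)\to(1-u)^+$ as $\lambda\uparrow1$. By dominated convergence, the main bound equals
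$$1+r-(1-\lambda)\big(r-\mathbb E(A-1)^++o(1)\big).$$
This is below $1+r$ for $\lambda$ close to $1$.

**Part (c).** Put $Z^*=GX+N$ and $Y^*=(G/a)X+N$. Concavity along a ray from the origin gives $I(X;Z^*\mid J,G)\ge a^2I(X;Y^*\mid J,G)$. Since $I(X;Y^*\mid G)=I(X;Y\mid H)$, it follows that
$$I(X;Z^*,J\mid G)\ge(1-a^2)I_0+a^2I(X;Y^*,J\mid G)\ge(1-a^2)I_0+a^2I(X;Y\mid H).$$
On the other hand, Lemma 7 with $h=g$ and $c_k\equiv\sqrt\lambda$ gives
$$I(X;Z^*,J\mid G)\le\frac{2a^2}{1+\sqrt\lambda}\,\mathcal E+\frac\lambda{1-\lambda}\Delta .$$

Suppose that $C(r)=1+r$. By (4), (8) and (9), some sequence of codes has
$$I(X;Y\mid H)/\mathcal E\to1,\qquad I_0/\mathcal E\to r,\qquad \Delta/\mathcal E\to0.$$
Then $(1-a^2)r+a^2\le2a^2/(1+\sqrt\lambda)$. Letting $\lambda\uparrow1$ forces $r=0$. ∎

**Proof of Corollary 4.**

1. The function $C$ is concave and nondecreasing. It tends to $1+a^2$ by (6) and never reaches that value by Theorem 2(a). It is therefore strictly increasing. For $r>(a^2-1)^+$ this gives $C(r)>C((a^2-1)^+)=\max(1,a^2)=R_{\rm FM}(r)$.

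2. Here $d_\tau=a^2e^{-\tau/a^2}-e^{-\tau}\ge0$ and $\pi_\tau=e^{-\tau/a^2}(\tau-1+e^{-\tau})$. Theorem 1 and continuity give the capacity claim. Rearranging the definitions,
$$\pi_1+d_1-(a^2-1)=\mathbb P(A\le1)\,\big(\mathbb E\min(B,1)-\mathbb E[A\mid A\le1]\big).$$
This is positive because $\mathbb E\min(B,1)=1-1/e>1/2\ge\mathbb E[A\mid A\le1]$. Hence $r_0(a)>a^2-1$. The comparison with AWGN follows from (2).

3. Use Theorem 1 with $\tau=1$, together with Theorem 2(a) and (b).

4. Take $B\equiv1$. For small $q$, let $A=a^2/q$ with probability $q$ and $A=0$ otherwise. Part 3 gives $C(r)\ge1+\min(r,a^2-q)$. Let $q\to0$. ∎

## 6. The converse in Theorem 3

Assume i.i.d. Rayleigh fading. Put $L=\ln r$ and $\mu=\max(1,a^2)$. All limits are taken as $r\to\infty$.

The argument has two parts. Steps 2 and 3 show that a nearly optimal code must place its energy in cells that are fairly predictable from the other observations. Steps 4 and 5 show that such cells cannot carry very strong pulses. Weaker pulses then pay the penalty for non-coherence.

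By (4), for each $r$ we can choose a code with
$$I(X;Y,J)=(1+a^2-\delta)\mathcal E,\qquad 0\le\delta\le1+a^2-C(r)+1/L .$$
By (7), $\delta\le L^{-1+o(1)}$. It suffices to prove that $\delta\ge(2\mu-o(1))(\ln L)^2/L$.

We may assume $\mathbb E\|X\|^2=\mathcal E$, by appending a cell with a constant input that the relay ignores. Put $\xi_i=\|X_i\|^2$. Define the *energy-weighted* probability $\tilde{\mathbb P}$ on pairs (cell, outcome) by
$$\tilde{\mathbb E}f=\frac1{\mathcal E}\sum_i\mathbb E[\xi_if_i].$$
We omit the cell index under $\tilde{\mathbb P}$.

Given $X_i=x$ with $\|x\|^2=\xi$, the law of $Y_i$ is $\mathcal{CN}(0,I+xx^*)$. Its density with respect to $Q$ is
$$p(y\mid x)=\frac1{1+\xi}\exp\frac{|x^*y|^2}{1+\xi}\ \in\ \Big[\frac1{1+\xi},\ e^{\|y\|^2}\Big]. \tag{11}$$
Its divergence from $Q$ is $\xi-\ln(1+\xi)$. Also, $\|Y_i\|^2$ stochastically dominates an exponential variable of mean $\xi$. The same statements hold for $Z_i$, with $x$ replaced by $ax$.

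### Step 1: four information inequalities

Define
$$W_i=(\Xi,Z_{\ne i},Y_{>i}),\qquad T_i=(J,Z_{<i},Y_{>i}),\qquad O_i=(T_i,Y_i).$$
Given $(X,W_i)$, the outputs $Y_i$ and $Z_i$ are independent and have their channel laws. Also, $O_i$ is a function of $(W_i,Y_i,Z_i)$.

Let $\rho(\xi)=\ln(1+\xi)+\ln(1+a^2\xi)$. Then
$$I(X;Y,J)\le I(X;Y,Z)=(1+a^2)\mathcal E-\sum_i\mathbb E\rho(\xi_i)-D(P_{YZ}\|Q).$$
Each subtracted term is therefore at most $\delta\mathcal E$. Applying the chain rule to the second one, we get
$$\tilde{\mathbb E}\,[\rho(\xi)/\xi]\le\delta, \tag{12}$$
$$\sum_i\mathbb E\,D(P_{Y_i\mid W_i,Z_i}\|Q)\le\delta\mathcal E. \tag{13}$$
The function $\rho(\xi)/\xi$ is positive and decreasing. So (12) implies that $\xi\to\infty$ in $\tilde{\mathbb P}$-probability.

Next we use a telescoping identity, as in [9]:
$$\begin{aligned}I(X;Y,J)-I(X;Z,J)&=\sum_i\big[I(X;T_i,Y_i)-I(X;T_i,Z_i)\big]\\&=\sum_i\big[I(X;Y_i\mid T_i,Z_i)-I(X;Z_i\mid O_i)\big].\end{aligned}$$
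By (3), $I(X;Z,J)=I(X;Z)\le a^2\mathcal E$ and $I(X;Y_i\mid T_i,Z_i)\le\mathbb E\xi_i$. Hence
$$\sum_iI(X;Z_i\mid O_i)\le\delta\mathcal E. \tag{14}$$

Finally, let $\phi_i=D(P_{Z_i\mid O_i}\|Q)$, which is a function of $O_i$. Given $X$, the vector $Y$ is independent of $(Z,J)$. Convexity of divergence and the chain rule therefore give
$$\sum_i\mathbb E\phi_i\le\sum_i\mathbb E\,D(P_{Z_i\mid X,J,Z_{<i}}\|Q)=I(Z;J\mid X)+\mathbb E\,D(P_{Z\mid X}\|Q)\le(r+a^2)\mathcal E. \tag{15}$$

### Step 2: $\tilde{\mathbb P}(\phi<e^{-\xi})\to0$

Fix $\theta\in(0,1)$. Write
$$P_1=P_{Z_i\mid X,O_i},\qquad P_2=P_{Z_i\mid O_i},\qquad \mathcal A=\{z:\|z\|^2>\theta\xi_i\}.$$
When $\xi_i>0$, we have $\mathbb E[P_1(\mathcal A^c)\mid X]\le\theta/a^2$. Markov's inequality and (14) give
$$\tilde{\mathbb P}\big(P_1(\mathcal A)<\tfrac12\big)\le\frac{2\theta}{a^2},\qquad \tilde{\mathbb P}\big(D(P_1\|P_2)>\tfrac{\theta\xi}8\big)\le\frac{8\delta}\theta .$$

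Outside these two events, the inequality $D(P_1\|P_2)\ge P_1(\mathcal A)\ln(1/P_2(\mathcal A))-\ln2$ yields
$$P_2(\mathcal A)\ge\tfrac14e^{-\theta\xi/4}.$$
The Chernoff bound gives $Q(\mathcal A)\le2^\ell e^{-\theta\xi/2}$. By Pinsker's inequality,
$$\phi\ge2\big(P_2(\mathcal A)-Q(\mathcal A)\big)^2\ge e^{-\xi}$$
once $\xi$ exceeds a constant depending only on $\theta$ and $\ell$. Thus $\limsup\tilde{\mathbb P}(\phi<e^{-\xi})\le2\theta/a^2$. Since $\theta$ was arbitrary, the claim follows.

### Step 3: the active cells are predictable from $W_i$

Let $m_i=\mathbb E[\xi_i\mid W_i]$ and $m_i'=\mathbb E[\xi_i\mid W_i,Y_i,Z_i]$. Since $\phi_i$ is a function of $(W_i,Y_i,Z_i)$, (15) gives
$$\tilde{\mathbb P}\Big(m'<\frac\phi{rL}\Big)=\frac1{\mathcal E}\sum_i\mathbb E\Big[m_i'\,\mathbf 1\Big\{m_i'<\frac{\phi_i}{rL}\Big\}\Big]\le\frac{r+a^2}{rL}\to0 .$$
Together with Step 2, this shows that $\ln(1/m')\le L+\ln L+\xi$ with $\tilde{\mathbb P}$-probability $1-o(1)$.

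By (11), the likelihood of $(Y_i,Z_i)$ lies between $(1+\mu\xi_i)^{-2}$ and $e^{\|Y_i\|^2+\|Z_i\|^2}$. Apply Bayes' rule given $W_i$, with Jensen's inequality in the denominator:
$$m_i'\le m_i(1+\mu m_i)^2\,e^{\|Y_i\|^2+\|Z_i\|^2}.$$
When $m_i\le1$, this implies
$$\ln(1/m_i)\le\ln(1/m_i')+2\ln(1+\mu)+\|Y_i\|^2+\|Z_i\|^2 .$$

Given $X$, the mean of $\|Y_i\|^2+\|Z_i\|^2$ is $2\ell+(1+a^2)\xi_i$. Fix $\epsilon>0$. By Markov's inequality, and because $\xi\to\infty$ in $\tilde{\mathbb P}$-probability, there is a constant $K$ independent of $r$ such that
$$\tilde{\mathbb P}\big(\ln^+(1/m)>L+\ln L+K\xi\big)\le\epsilon+o(1). \tag{16}$$

### Step 4: a test for strong pulses

**Claim.** Fix $\beta\in(\frac12,1)$. There are positive constants $\xi_0,\kappa,K'$, depending only on $a,\ell,\beta$, and functions $f_t(y,z)\ge0$ for $t\ge0$, with the following property. Let $\tilde N\sim Q$ be independent of everything else, and put
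$$\Psi_t(x)=\mathbb E\big[f_t(Y_i,Z_i)-\big(e^{f_t(\tilde N,Z_i)}-1\big)\ \big|\ X_i=x\big].$$
Then, for all $x$ and with $\xi=\|x\|^2$,
$$\Psi_t(x)\ge\tfrac14\,\xi\,e^{-t/(\mu\xi)}\,\mathbf 1\{\xi\ge\xi_0\}-K'\big(e^{-\beta t}+\xi e^{-\kappa t}\big). \tag{17}$$

*Proof for $a\le1$.* Take $f_t=\frac12(\|y\|^2-t)^+$. Its mean under the channel is at least $\frac12\xi e^{-t/\xi}$. Also, $e^{f_t}-1\le e^{\beta(\|y\|^2-t)}$, whose mean under $Q$ is $(1-\beta)^{-\ell}e^{-\beta t}$. This gives (17).

*Proof for $a>1$.* Take $f_t=\frac12\|y\|^2\,\mathbf 1\{\|z\|^2>t\}$ and $\xi_0=2^{\ell+2}$. Then
$$\Psi_t(x)=\Big(\frac{\xi+\ell}2-2^\ell+1\Big)\,\mathbb P\big(\|Z_i\|^2>t\mid x\big).$$
For $\xi\ge\xi_0$, this is at least $\frac14\xi e^{-t/(a^2\xi)}$.

For $\xi<\xi_0$, the first factor is at least $-2^\ell$. The second factor is at most $(1-s(1+a^2\xi))^{-\ell}e^{-st}$ for any $0<s<1/(1+a^2\xi)$. Choose $\xi_*\in(0,\xi_0)$ with $\beta(1+a^2\xi_*)<1$.

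- If $\xi\le\xi_*$, take $s=\beta$. The probability is at most a constant times $e^{-\beta t}$.
- If $\xi_*<\xi<\xi_0$, take $s=\kappa:=1/(2+2a^2\xi_0)$. The probability is at most $2^\ell(\xi/\xi_*)e^{-\kappa t}$.

This proves the claim. ∎

For any law $P$ we have $D(P\|Q)\ge\mathbb E_Pf-\mathbb E_Q(e^f-1)$. Apply this to each term of (13), conditionally on $(W_i,Z_i)$. Use $f=f_{t_i}(\cdot,Z_i)$ with
$$t_i=\beta^{-1}\ln^+(1/m_i)+\sqrt L .$$
If $m_i=0$, use $f=0$ instead; in that case $\xi_i=0$ almost surely.

Since $t_i$ is a function of $W_i$, we obtain $\sum_i\mathbb E\Psi_{t_i}(X_i)\le\delta\mathcal E$. We also have $e^{-\beta t_i}\le m_ie^{-\beta\sqrt L}$ and $\sum_i\mathbb Em_i=\mathcal E$. So (17) gives
$$\tilde{\mathbb E}\big[e^{-t/(\mu\xi)}\mathbf 1\{\xi\ge\xi_0\}\big]\le4\delta+4K'\big(e^{-\beta\sqrt L}+e^{-\kappa\sqrt L}\big)\le L^{-1+o(1)}. \tag{18}$$

### Step 5: conclusion

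Put $\xi_1=L/(\beta^2\mu\ln L)$, which exceeds $\xi_0$ for large $r$. Suppose that $\xi>\xi_1$ and that the event in (16) does not occur. Then
$$\frac t{\mu\xi}\le\frac{\beta^{-1}(L+\ln L)+\sqrt L}{\mu\xi_1}+\frac K{\beta\mu}=(\beta+o(1))\ln L .$$
By (18), this situation has $\tilde{\mathbb P}$-probability at most $L^{\beta-1+o(1)}$, which tends to $0$. Hence $\tilde{\mathbb P}(\xi\le\xi_1)\ge1-\epsilon-o(1)$.

Now (12) gives
$$\delta\ge(1-\epsilon-o(1))\,\frac{\rho(\xi_1)}{\xi_1}=(1-\epsilon-o(1))\,2\beta^2\mu\,\frac{(\ln L)^2}{L}.$$
Let $\epsilon\downarrow0$ and $\beta\uparrow1$. Together with (7), this proves Theorem 3. ∎

## 7. What remains open

We have not determined $C(r)$ for every $r$. For i.i.d. Rayleigh fading, the question of whether the cut-set bound is attained is now settled except when
$$a\ge1\quad\text{and}\quad r_0(a)<r\le a^2e^{-1/a^2}.$$
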